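# Kuranishi families for holomorphic Lie groupoids and complex analytic stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Kuranishi's theorem from compact complex manifolds to smooth complex analytic Artin stacks. Such a stack is presented by a holomorphic Lie groupoid, and we replace compactness by the requirement that the groupoid have a relatively compact set of generators and a compact set of relations. We then construct a convergent, finite-dimensional, semiuniversal deformation, which depends only on the Morita class, and we prove that formally equivalent deformations are equivalent. The isotropy groups need not be compact or reductive, and the orbit space need not be Hausdorff. The theorem applies to holomorphic pseudogroups, group actions, integrations of Lie algebroids and projective GIT quotient stacks, and it has a version for VB-groupoids. Two examples show that the hypotheses cannot simply be dropped.

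## 1. Introduction

Lie groupoids serve as smooth models of singular quotients, and their Morita classes are the differentiable stacks. Their deformation cohomology was introduced by Crainic, Mestre and Struchiner [CMS], who used it to prove rigidity theorems for compact groupoids. La Pastina's thesis [LP], based on joint work with Vitagliano, extends this cohomology to VB-groupoids. Among its directions for future work is the study of complex groupoids, as a way to reach the deformations of the singular spaces of complex geometry.

In the holomorphic category even compact objects have moduli, so the basic question is whether there is a finite-dimensional local moduli space. Kuranishi [Ku] proved this for compact manifolds, and Douady [Dou] and Grauert [Gr] for compact complex spaces. There are similar theorems for transversely holomorphic and holomorphic foliations of a compact manifold [GHS, GN], and for complex structures on a Lie group invariant under a cocompact subgroup [EN]. Doan [Doa] studies group actions on Kuranishi families. In each case the analysis takes place on a compact space. For algebraic stacks there is an infinitesimal deformation theory [Ao], but we know of no convergence theorem for analytic Artin stacks.

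The difficulty is that a stack need not have a compact holomorphic atlas, and its manifold of arrows is usually non-compact. Finite-dimensional cohomology does not make up for this, because small divisors can destroy convergence (Example 4.3.2). We show that the appropriate hypothesis is *compact presentation* (Definition 2.1.1). It combines Haefliger's compact generation of pseudogroups [Ha1], extended to Lie groupoids by Raimbaud [Ra], with compact presentation of locally compact groups [CH].

**Theorem.** *Let $\mathcal G$ be a holomorphic Lie groupoid which is compactly presented, or étale and compactly generated. Then the stack of $\mathcal G$ has a semiuniversal deformation, parametrized by a germ of finite-dimensional complex space. Moreover, two deformations which are equivalent to every finite order are equivalent.*

For the unit groupoid of a compact manifold this is Kuranishi's theorem. As is customary for non-compact objects, a deformation is a germ along the central fibre. Every holomorphic family of groupoids defines such a germ, so the theorem applies to all families. Subsection 4.2 discusses when the semiuniversal germ itself comes from a family of groupoids.

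The paper is divided in four sections. Section 2 contains the definitions and the results that we quote. Section 3 develops the general theory. Its central step, in Subsection 3.4, shows that finitely many bounded holomorphic functions determine a deformation of the whole groupoid, through convergent formulas that do not depend on the deformation. A Fredholm argument then gives a finite-dimensional complete deformation. The same argument, applied to Morita equivalences, shows that equivalence is an analytic relation on its parameter space, and approximation theorems finish the proof. We then treat VB-groupoids and describe the link with deformation cohomology. Section 4 contains examples and applications.

Several tools are borrowed. Frames and the Fredholm argument are modelled on Douady's *cuirasses* [Dou]. Lemma 3.1.1 is a parametric form of Cartan's attaching method and of the gluing of sprays [Fo]. Proposition 3.6.1 combines Wavrik's use of Artin approximation [Wa] with the proof of Artin's algebraization theorem by Conrad and de Jong [CJ].

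We leave open the case of singular stacks, and that of VB-groupoids up to Morita equivalence.

## 2. Preliminaries

In this section we introduce the finiteness condition, a language for families, and the deformation functor. Manifolds are complex, Hausdorff and second countable, and maps between them are holomorphic. A *box* is a product of bounded intervals in $\mathbb R^{2n}=\mathbb C^n$, or such a set in a coordinate chart. Compact boxes may be degenerate.

### 2.1. Compactly presented groupoids

Let $\mathcal G\rightrightarrows M$ be a holomorphic Lie groupoid. As in [LP], its structure maps are $\mathsf s,\mathsf t,\mathsf 1,\mathsf m,\mathsf i$, and $\mathcal G^{(n)}$ is the manifold of composable $n$-tuples, with $\mathcal G^{(0)}=M$. We write $\mathcal G|_U$ for the groupoid of arrows with both ends in $U$.

A *word* in $K\subset\mathcal G$ is a non-empty composable string of elements of $K$. A *$K$-move* replaces two adjacent letters $g,h$ with the letter $gh$, or conversely, provided that $g,h,gh\in K$.

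**Definition 2.1.1.** The groupoid $\mathcal G$ is *compactly generated* if there are an open set $U\subset M$ meeting every orbit and an open set $V\subset \mathcal G|_U$, relatively compact in $\mathcal G$, such that:

1. $V=V^{-1}$, and $V$ contains the units of $U$;
2. every arrow of $\mathcal G|_U$ is the product of a word in $V$.

It is *compactly presented* if, for some such $U$ and $V$, there is a compact set $K\supset V$ such that:

3. every word in $V$ whose product is a unit can be reduced to that unit by $K$-moves.

When $\mathcal G$ is only assumed to be étale and compactly generated, we put $K=\overline V$.

**Remark 2.1.2.** Up to Morita equivalence, we may assume that $M$ is a finite disjoint union of open boxes. Indeed, cover $\mathsf s(K)\cup\mathsf t(K)$ by finitely many open boxes $B_j\Subset B_j^+$, and pull $\mathcal G$ back to $\bigsqcup B_j^+$. Replace $U$ and $V$ by their preimages over $\bigsqcup B_j$, and $K$ by its preimage over $\bigsqcup\overline{B_j}$. Words and moves lift, since it is enough to choose an index $j$ for each intermediate object. Étale groupoids remain étale.

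### 2.2. Bases and families

The proofs require infinite-dimensional parameter spaces. We use a simple variant of Douady's Banach analytic germs.

A *test algebra* is a local Artin $\mathbb C$-algebra $\Lambda$. Let $g$ be a holomorphic germ at the origin of a complex Banach space $\mathbb E$, with values in a Banach space $\mathbb L$. For $p\in\mathbb E\otimes\mathfrak m_\Lambda$, Taylor's formula is a finite sum and defines $g(p)\in\mathbb L\otimes\Lambda$.

**Definition 2.2.1.** A *base* is a pair $S=(\mathbb E,I)$, where $I$ is a proper ideal of scalar holomorphic germs at $0\in\mathbb E$. Its *points* are the elements $p\in\mathbb E\otimes\mathfrak m_\Lambda$, for all $\Lambda$, at which $I$ vanishes. A *map* $S\to\mathbb L$ is represented by a holomorphic germ $\mathbb E\to\mathbb L$, and two germs represent the same map if they agree at all points. A *morphism* $S\to(\mathbb E',I')$ is a map to $\mathbb E'$ which vanishes at $0$ and takes points to points.

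By Krull's intersection theorem, the bases with $\dim\mathbb E<\infty$ form the usual category of germs of complex spaces, possibly non-reduced. Any collection of elements of the spaces $\mathbb E\otimes\mathfrak m_\Lambda$ has a *closure*, the base defined by all the germs that vanish on it. A holomorphic identity which holds on the collection holds on its closure.

For $\Omega\subset\mathbb C^n$ open, let $\mathcal O_S(\Omega)$ consist of the families of functions $g_p\in\mathcal O(\Omega)\otimes\Lambda$, indexed by the points of $S$, such that near each $x\in\Omega$ we have $g_p=g(\cdot,p)$ for a holomorphic germ $g$ at $(x,0)\in\Omega\times\mathbb E$. The function $g_0$ is the *reduction*. We write $H^\infty(\Omega)$ for the Banach space of bounded holomorphic functions. Every map $S\to H^\infty(\Omega)$ defines an element of $\mathcal O_S(\Omega)$. Conversely:

**Lemma 2.2.2.** *Let $g\in\mathcal O_S(\Omega)$ and $\Omega'\Subset\Omega$. Then $p\mapsto g_p|_{\Omega'}$ is a map $S\to H^\infty(\Omega')$, and it has a representative whose derivative at $0$ is compact.*

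*Proof.* Choose $\Omega'\Subset\Omega''\Subset\Omega$. Patch finitely many bounded local representatives of $g$ by a partition of unity on $\overline{\Omega''}$. This gives a holomorphic germ $\mathbb E\to L^2(\Omega'')$ whose value at each point $p$ is $g_p$. Compose it with the Bergman projection and with the restriction to $H^\infty(\Omega')$. The last operator is compact by Montel's theorem. ∎

An *$S$-manifold* with *reduction* $X$ is given by an atlas of $X$, together with transition maps that have components in $\mathcal O_S$, reduce to those of $X$, and satisfy the cocycle identities. We define *$S$-maps* in the same way, and write $X_S$ for the constant $S$-manifold. A smooth morphism of complex spaces with central fibre $X$ defines an $S$-manifold, which is its germ along $X$.

The inverse function theorem with parameters shows that an $S$-map is an isomorphism, or a submersion, whenever its reduction is. Submersions have local sections, and fibre products along them exist. Also, $S$-manifolds can be glued over open covers of the reduction and pulled back along morphisms of bases. These are the only operations used in the theory of principal bundles, gauge groupoids and bibundles. That theory therefore applies to *$S$-groupoids*, that is, to Lie groupoids in the category of $S$-manifolds.

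### 2.3. Deformations

A *deformation of $\mathcal G$* over $S$ is an $S$-groupoid with reduction $\mathcal G$. Isomorphisms of deformations are required to reduce to the identity.

**Definition 2.3.1.** A *deformation of the stack of $\mathcal G$* is a pair $(\eta,P)$, where $\eta$ is an $S$-groupoid and $P$ is a Morita bibundle from its reduction to $\mathcal G$. Two pairs $(\eta,P)$ and $(\eta',P')$ are *equivalent* if there is a Morita $S$-bibundle from $\eta$ to $\eta'$ with reduction $P'^{-1}\circ P$. We write $\mathrm{Def}_{\mathcal G}(S)$ for the set of equivalence classes.

The functor $\mathrm{Def}_{\mathcal G}$ depends only on the Morita class of $\mathcal G$. If an open set $U$ meets every orbit, a deformation of $\mathcal G|_U$ defines a class in it.

**Definition 2.3.2.** Let $D$ be a contravariant functor from germs of complex spaces to sets, whose value on the reduced point is a singleton. An element $\xi\in D(S)$ is:

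- *complete* if every element of $D$ is a pull-back of $\xi$;
- *versal* if, for every subgerm $T'\subset T$ and every $\eta\in D(T)$, each morphism $T'\to S$ inducing $\eta|_{T'}$ extends to a morphism $T\to S$ inducing $\eta$;
- *semiuniversal* if it is versal and the Kodaira–Spencer map $T_0S\to D(\mathbb C[\epsilon])$ is bijective.

Here we identify a test algebra with its spectrum. Versal elements are complete, and a semiuniversal element is unique up to isomorphism.

### 2.4. Formal deformations and approximation

We write $\mathfrak m$ for the maximal ideal of a power series ring.

**Theorem 2.4.1** (Schlessinger [Sc]). *Suppose that*
$$D(\Lambda'\times_\Lambda\Lambda'')\to D(\Lambda')\times_{D(\Lambda)}D(\Lambda'')\tag{2.1}$$
*is onto when $\Lambda''\to\Lambda$ is onto, and bijective when $\Lambda=\mathbb C$. Then $D(\mathbb C[\epsilon])$ is a vector space. If its dimension $h$ is finite, there is a hull: a formal element over a ring $\mathbb C[[x_1,\dots,x_h]]/\hat I$, with $\hat I\subset\mathfrak m^2$, which has bijective Kodaira–Spencer map and is versal with respect to test algebras.*

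**Theorem 2.4.2** (Artin [Ar], Wavrik [Wa]). *Consider finitely many conditions $G_j(x,u(x))\in J_j$ on a tuple $u$ of power series without constant terms, where the $G_j$ are convergent and the $J_j\subset\mathbb C[[x]]$ are ideals.*

1. *If they can be solved modulo every power of $\mathfrak m$, they have a formal solution.*
2. *If the $J_j$ have convergent generators, every formal solution can be approximated to any order by convergent solutions.*

Part 2 is Artin's theorem, with the coefficients of the generators of $J_j$ taken as further unknowns. In part 1 we have countably many polynomial equations in the coefficients of $u$, and every finite subsystem is solvable. They generate a proper ideal. A residue field of the quotient has countable dimension over $\mathbb C$, so it equals $\mathbb C$.

**Theorem 2.4.3** (Conrad–de Jong [CJ, Section 3]). *Let $\mathbb C[[x]]^l\xrightarrow{r}\mathbb C[[x]]^k\xrightarrow{f}\mathbb C[[x]]$ be exact. There is an integer $c$ such that, if $f'r'=0$ and $(r',f')\equiv(r,f)$ modulo $\mathfrak m^c$, then the cokernels of $f$ and $f'$ have isomorphic associated graded modules.*

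## 3. The general theory

Subsections 3.1 and 3.2 show that deformations can be trivialized on boxes, and moved from one atlas to another, over any base. Subsection 3.3 contains an abstract finiteness result, which is applied to deformations in Subsection 3.4 and to equivalences in Subsection 3.5. The main theorem is proved in Subsection 3.6.

### 3.1. Lifting sections

We use the following *bisection principle*. Suppose that a property holds for all sufficiently small compact boxes in a compact box $Q$. Suppose also that, when a box is cut in two by a real coordinate hyperplane, the property passes from the two halves to the box. Then it holds for $Q$.

Let $\Omega\subset\mathbb C^n$ be open, let $\tilde Y\to\Omega_S$ be a submersion of fibre dimension $d$, and let $\sigma$ be a section of its reduction. A *lift* of $\sigma$ is a section of $\tilde Y\to\Omega_S$ that reduces to $\sigma$. A *tube* is a lift $\Phi(x,y)$ over the base $S\times\mathbb C^d$, where $y\in\mathbb C^d$, such that $\partial_y\Phi$ at the origin of the base trivializes the vertical bundle along $\sigma$.

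By the inverse function theorem, after any change of base $S'\to S$ each lift of $\sigma$ is $\Phi(x,f(x))$ for a unique $f\in\mathcal O_{S'}^d$ with zero reduction.

**Lemma 3.1.1.** *Tubes exist near every compact box $Q\subset\Omega$.*

*Proof.* The vertical bundle along $\sigma$ is trivial near $Q$. Fix a trivialization, and consider only tubes that induce it. Such tubes exist locally. By the bisection principle, it is enough to glue tubes $\Phi_1,\Phi_2$ given near the two halves $Q_1,Q_2$ of a box. Say the cut is made in the variable $x_1$. Near $Q_1\cap Q_2$ we have
$$\Phi_1(x,y)=\Phi_2(x,y+\kappa(x,y)),$$
where $\kappa$ and $\partial_y\kappa$ vanish at the origin of $S\times\mathbb C^d$.

Let $O_i$ be the open box obtained by enlarging each side of $Q_i$ by the same small amount, and let $O_{12}=O_1\cap O_2$. Let $\chi(x_1)$ be a smooth function, equal to $0$ near $O_1\setminus O_2$ and to $1$ near $O_2\setminus O_1$. For $u\in H^\infty(O_{12})$, let $v$ be the Cauchy transform of $u\,\partial\chi/\partial\bar x_1$ in the variable $x_1$. Then
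$$L_1u=v-\chi u,\qquad L_2u=v+(1-\chi)u$$
define bounded operators $L_i:H^\infty(O_{12})\to H^\infty(O_i)$ with $L_2u-L_1u=u$.

Choose a bounded representative of $\kappa$ on $O_{12}$, by Lemma 2.2.2. The implicit function theorem solves
$$u(x)=\kappa(x,y+L_1u(x))$$
for a map $u:S\times\mathbb C^d\to H^\infty(O_{12})^d$, and both $u$ and $\partial_yu$ vanish at the origin. The tubes $\Phi_1(x,y+L_1u)$ and $\Phi_2(x,y+L_2u)$ agree on $O_{12}$ and induce the fixed trivialization. ∎

In particular, *every $S$-manifold $\tilde X$ has a chart near every compact box of its reduction*. To see this, take a coordinate domain $\Omega$ containing the box and lift the diagonal section of $\Omega_S\times\tilde X\to\Omega_S$.

### 3.2. Change of atlas

**Lemma 3.2.1.** *Let $Q\subset M$ be a finite disjoint union of compact boxes, and let $S$ be any base.*

1. *If two deformations of $\mathcal G$ are related by a bibundle reducing to the identity bibundle, their restrictions to a neighbourhood of $Q$ are isomorphic.*
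2. *If $Q$ meets every orbit, each class in $\mathrm{Def}_{\mathcal G}(S)$ is represented by a deformation of $\mathcal G|_N$, for some neighbourhood $N$ of $Q$.*

*Proof.* 1. Trivialize the object space of the first deformation near $Q$. By Lemma 3.1.1, the unit section of the identity bibundle lifts near $Q$. A section of a bibundle defines a morphism of groupoids. This one reduces to the identity, so it is an isomorphism.

2. Let $(\eta,P)$ represent the class. For $O\subset M$ open, call *lifting over $O$* a principal $\eta$-bundle $\tilde P\to\tilde O$ with reduction $P|_O\to O$. Liftings exist locally. Indeed, $P$ is locally the pull-back of the unit bundle along a map to the object space, and this map can be lifted in coordinates.

Any two liftings $\tilde P,\tilde P'$ are isomorphic near a compact box in their common domain. Indeed, $(\tilde P'\times_{\eta^{(0)}}\tilde P)/\eta$ reduces to the identity bibundle of $\mathcal G|_O$, and its sections over $\tilde O$ are the morphisms of principal bundles $\tilde P\to\tilde P'$. The unit section lifts as in part 1.

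The two halves of a box meet in a compact box, so liftings given near them can be glued. By the bisection principle there is a lifting $\tilde P$ over a neighbourhood $N$ of $Q$. Its gauge groupoid is a deformation of $\mathcal G|_N$, and $\tilde P$ is an equivalence between this groupoid and $\eta$. ∎

### 3.3. Finite-dimensional reduction

**Definition 3.3.1.** A *framed problem* consists of the following data.

1. For each base $S$, a groupoid of *objects over $S$*, with pull-backs along morphisms of bases.
2. Finitely many open boxes $C_a\Subset C_a^+$, and submersions $Y_a\to C_a^+$ with sections $\sigma_a$. For each object $\eta$, submersions $Y_a(\eta)\to(C_a^+)_S$ with reduction $Y_a$, functorial in $\eta$ and $S$. Isomorphisms of objects induce the identity of $Y_a$. A *frame* $q$ of $\eta$ is a collection of lifts of the $\sigma_a$ over the $C_a$.
3. A Banach space $\mathbb E$ and, for each framed object, a map $z(\eta,q):S\to\mathbb E$ vanishing at $0$, called its *structure function*. It is compatible with pull-backs, is invariant under isomorphisms of framed objects, and has a representative with compact derivative.

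Let $Z$ be the closure of the set of structure functions of framed objects over test algebras. Then every $z(\eta,q)$ is a morphism $S\to Z$. An object $\xi$ over $Z$ is *tautological* if $\eta\cong z(\eta,q)^*\xi$ for every framed object $(\eta,q)$, over every base.

**Proposition 3.3.2.** *If a framed problem has a tautological object $\xi$, then there is an object over a finite-dimensional base such that every object is isomorphic to one of its pull-backs.*

*Proof.* Every object has a frame, by Lemma 3.1.1. So it is enough to show that $\xi$ is isomorphic to a pull-back from a finite-dimensional base.

Choose tubes $\Phi_a$ for $\xi$ near $\overline{C_a}$. Put $\mathbb F=\bigoplus_aH^\infty(C_a)^{d_a}$, where $d_a$ is the fibre dimension of $Y_a$. Over $Z\times\mathbb F$, the object $\mathrm{pr}^*\xi$ has the frame $q_a(x)=\Phi_a(x,f_a(x))$. Let
$$\alpha:Z\times\mathbb F\to Z$$
be its structure function, and fix a representative with compact derivative. As $\xi$ is tautological, there is an isomorphism $\theta:\mathrm{pr}^*\xi\to\alpha^*\xi$. Near $\overline{C_a}$ we can write
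$$\theta\,\Phi_a(x,y)=(\alpha^*\Phi_a)(x,\gamma_a(x,y;z,f)),\qquad \gamma_a(x,y;0,0)=y.$$
By Lemma 2.2.2, $\gamma_a$ is represented by a germ with values in $H^\infty(C_a)^{d_a}$ and with compact derivative. Hence
$$c_a(z,f)(x)=\gamma_a(x,f_a(x);z,f)$$
defines a holomorphic germ $c:\mathbb E\times\mathbb F\to\mathbb F$, and $\partial_fc(0,0)$ is the identity plus a compact operator.

The morphism $(\alpha,c):Z\times\mathbb F\to Z\times\mathbb F$ pulls $(\mathrm{pr}^*\xi,q)$ back to $(\alpha^*\xi,\theta q)$. These two framed objects are isomorphic. Therefore, on $Z\times\mathbb F$,
$$\alpha\big(\alpha(z,f),c(z,f)\big)=\alpha(z,f).\tag{3.1}$$

Let $\mathbb F_0$ be a finite-dimensional complement to the image of the Fredholm operator $\partial_fc(0,0)$. The implicit function theorem gives a germ $\phi:\mathbb E\to\mathbb F$ with $\phi(0)=0$ and $c(z,\phi(z))\in\mathbb F_0$. Put
$$\rho(z)=\big(\alpha(z,\phi(z)),\,c(z,\phi(z))\big)\in\mathbb E\times\mathbb F_0 .$$
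By (3.1), $\rho$ takes the points of $Z$ to zeros of
$$\Psi:\mathbb E\times\mathbb F_0\to\mathbb E,\qquad\Psi(k,e)=k-\alpha(k,e).$$

The derivative of $\Psi$ at $0$ is Fredholm. If $\pi$ is a projection onto its image, $\{\pi\Psi=0\}$ is a germ of finite-dimensional submanifold. Let $B$ be the subgerm of it on which the equations of $Z$ hold for $k$. Composing $\rho$ with a holomorphic retraction onto the submanifold does not change its values at points, and gives a morphism $\rho:Z\to B$. The projection $k:B\to Z$ satisfies $k\rho(z)=\alpha(z,\phi(z))$. Pulling $\theta$ back along $z\mapsto(z,\phi(z))$, we obtain $\xi\cong\rho^*k^*\xi$. ∎

### 3.4. A complete deformation

Until the end of Subsection 3.6, $\mathcal G$ is compactly presented, or étale and compactly generated. By Remark 2.1.2 we assume that $M$ is a finite disjoint union of open boxes.

Choose finitely many triples of open boxes $C_a'\Subset C_a\Subset C_a^+$. Each $\overline{C_a^+}$ lies in a coordinate chart of some $\mathcal G^{(n)}$, where $n\in\{0,1,2\}$ is the *level* of $a$.

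- At level $0$ take one triple in each component of $M$. Denote their unions by $M'\Subset M''\Subset M^+$. We require $\mathsf s(K)\cup\mathsf t(K)\subset M'$, and put $Q=\overline{M^+}$.
- At levels $1$ and $2$, the $\overline{C_a^+}$ lie in the nerve of $\mathcal G|_{M'}$. The $C_a'$ cover $K$ and $\mathcal G^{(2)}\cap(K\times K)$, respectively.

We define a framed problem. Its objects are the deformations of $\mathcal G|_N$, with $N$ any neighbourhood of $Q$, and its isomorphisms are those defined near $Q$. For $a$ of level $n$, take $Y_a(\eta)=(C_a^+)_S\times\eta^{(n)}|_{C_a^+}$ with the diagonal section. A frame is then a collection of charts $q_a:(C_a)_S\to\eta^{(n)}$.

Let $u$ run over the identities of the three levels, the maps $\mathsf s,\mathsf t,\mathsf 1,\mathsf i,\mathsf m$, and the two projections $\mathcal G^{(2)}\to\mathcal G$. Let $u_\eta$ be the corresponding map of $\eta$. For $a,b$ of the appropriate levels, the difference
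$$z^u_{ab}=q_b^{-1}u_\eta\, q_a-u$$
is defined on $C_a\cap u^{-1}C_b$. The open set $C_a'\cap u^{-1}C_b'$ is relatively compact in this domain, because $\mathcal G$ is Hausdorff. The structure function $z(\eta,q)$ is the collection of the restrictions of the $z^u_{ab}$ to these smaller sets, and $\mathbb E$ is the corresponding finite sum of spaces $H^\infty$. Lemma 2.2.2 gives the required compactness.

To construct a tautological object we need some terminology. Consider a rule which assigns to each framed object $(\eta,q)$ over a test algebra $\Lambda$ a $\Lambda$-valued function on a fixed open set of $\mathbb C^n$. The rule is *convergent* if it is locally of the form
$$x\mapsto g(x,z(\eta,q)),$$
where $g$ is a holomorphic germ on $\mathbb C^n\times\mathbb E$ *that does not depend on $(\eta,q)$*. Convergent rules are closed under composition and under the implicit function theorem.

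The *frame charts* are the restrictions of the $q_a$ to the $C_a'$. In these charts the transition maps and the structure maps are convergent, being given by $u+z^u_{ab}$. In particular, $\mathsf s$ and $\mathsf t$ are convergent submersions at every point of $K$. The implicit function theorem then provides charts for the fibre product $\eta^{(n)}$ near every word in $K$, and a map to $\eta^{(n)}$ is convergent exactly when its components are. For $n=2$ these charts and the frame charts are related by convergent maps, because the two projections are convergent. Hence the multiplication is convergent at $(g,h)$ whenever $g,h,gh\in K$.

Write $\mu:\eta^{(n)}\to\eta^{(1)}$ for the product map, which is a submersion.

**Lemma 3.4.1.** *The map $\mu$ is convergent at every word in $V$ whose product is a unit.*

*Proof.* Suppose that $w'$ is obtained from a word $w$ in $K$ by a $K$-move that multiplies two letters. The corresponding face map $d:\eta^{(n)}\to\eta^{(n-1)}$ is a convergent submersion at $w$. It therefore has a convergent local section $e$ with $e(w')=w$. Since $\mu=\mu d$ near $w$ and $\mu=\mu e$ near $w'$, the product is convergent at $w$ if and only if it is convergent at $w'$. It is convergent at one-letter words, so condition 3 of Definition 2.1.1 gives the result.

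If $\mathcal G$ is étale, no relations are needed: $\mathsf s$ is a convergent local isomorphism, and $\mathsf s\mu(g_1,\dots,g_n)=\mathsf s(g_n)$. ∎

For each $g\in\mathcal G|_U$ choose a word $w_g$ in $V$ with product $g$. Restrict a chart at $w_g$ to a small piece of an affine subspace complementary to the fibre of the reduction of $\mu$. This gives a convergent map $\lambda_g$ with values in words in $V$, such that $\mu\lambda_g$ is a chart of $\eta^{(1)}$ near $g$. We call the maps $\mu\lambda_g$ *word charts*.

**Lemma 3.4.2.** *In the word charts, and in the frame charts on $U$, all transition maps and structure maps of $\eta|_U$ are convergent.*

*Proof.* Let $\nu(x)$ be a convergent map with values in words in $V$. We claim that $(\mu\lambda_g)^{-1}\mu\nu$ is convergent wherever it is defined.

Work near a pair $(x_0,y_0)$ at which the reductions of $\mu\nu$ and $\mu\lambda_g$ agree. The map $\mathsf t\mu\lambda_g$ is a convergent submersion, as it involves only the first letter. So the fibre product
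$$F=\{(x,y):\mathsf t\mu\nu(x)=\mathsf t\mu\lambda_g(y)\}$$
has convergent charts. On $F$ consider
$$\omega(x,y)=\big(\mu\lambda_g(y)\big)^{-1}\cdot\mu\nu(x).$$
This is the product of a word in $V$ which depends convergently on $(x,y)$, and its reduction at $(x_0,y_0)$ is a unit. By Lemma 3.4.1, $\omega$ is convergent, with values in a frame chart.

The map $(x,y)\mapsto(x,\omega(x,y))$ is a local isomorphism from $F$ to $\{(x,h):\mathsf s(h)=\mathsf s\mu\nu(x)\}$. Its inverse is convergent. Evaluating the inverse at $(x,\mathsf 1_{\mathsf s\mu\nu(x)})$ gives the solution $y$ of $\mu\lambda_g(y)=\mu\nu(x)$. This proves the claim.

The source and target are convergent in word charts, since each involves a single letter. For the other maps we apply the claim. Take $\nu=\lambda_h$ for transition maps, the concatenation of $\lambda_h$ and $\lambda_{h'}$ for the multiplication, the inverse word of $\lambda_h$ for the inversion, and $\nu=\mathsf 1$ for the units. ∎

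**Proposition 3.4.3.** *There are a germ of complex space $B$ and a deformation $\xi$ over $B$, defined near $Q$, which is complete for $\mathrm{Def}_{\mathcal G}$.*

*Proof.* The germs on $\mathbb C^n\times\mathbb E$ given by Lemma 3.4.2 agree on overlaps, and satisfy the cocycle identities and the groupoid axioms, at every $z(\eta,q)$. These identities therefore hold on the closure $Z$. So the germs define a deformation $\xi_U$ of $\mathcal G|_U$ over $Z$. By Lemma 3.2.1(2), $\xi_U$ is equivalent to an object $\xi_Z$ of our problem.

Let $(\eta,q)$ be a framed object over any base $S$, and put $z=z(\eta,q)$. The formulas for the $\lambda_g$ define word charts of the $S$-groupoid $\eta|_U$. In these charts, its transition and structure maps agree with those of $z^*\xi_U$ at every point of $S$. Hence $\eta|_U\cong z^*\xi_U$, and $\eta$ is equivalent to $z^*\xi_Z$. By Lemma 3.2.1(1) they are isomorphic near $Q$.

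Thus $\xi_Z$ is tautological, and Proposition 3.3.2 gives $B$ and $\xi$. Completeness follows, since every class in $\mathrm{Def}_{\mathcal G}$ is represented by an object, by Lemma 3.2.1(2). ∎

### 3.5. Equivalences

**Proposition 3.5.1.** *There is a morphism of germs of complex spaces $W\to B\times B$ such that a morphism $(k_1,k_2):S\to B\times B$ lifts to $W$ if and only if $k_1^*\xi$ and $k_2^*\xi$ are equivalent.*

*Proof.* Fix charts $q_a$ of $\xi$ on the $C_a^+$ of levels $0$ and $1$. We define a second framed problem.

An object is a triple $(k_1,k_2,\tilde P)$. Here $k_i:S\to B$, and $\tilde P$ is a bibundle from $k_1^*\xi|_{M^+}$ to $k_2^*\xi|_{M^+}$ that reduces to the identity bibundle. Isomorphisms are isomorphisms of bibundles which reduce to the identity, with the $k_i$ fixed. We use only the boxes of level $0$. We let $Y_a$ be the restriction of $\tilde P$ over the object space of $k_1^*\xi$, with the unit section as $\sigma_a$.

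A frame is thus a section $\beta$ of $\tilde P$ over $M''$. It defines an isomorphism
$$\theta_\beta:k_1^*\xi|_{M''}\to k_2^*\xi|_{M''}.$$
The structure function consists of $k_1$, $k_2$ and the restrictions of $q_a^{-1}\theta_\beta q_a-\mathrm{id}$ to $C_a'$, for $a$ of levels $0$ and $1$. It has a representative with compact derivative, by Lemma 2.2.2 and because $B$ is finite-dimensional.

Define convergent rules for this problem as before. In the charts of $\xi$, the rule $\theta_\beta$ is convergent on $U$ and on $V$. For $g\in\mathcal G|_U$, choose a local section $\lambda$ of the product map of $\xi$ through $w_g$. Near $g$, the map $\theta_\beta$ is obtained by applying $k_1^*\lambda$, then $\theta_\beta$ to each letter, and then the product of $k_2^*\xi$. So $\theta_\beta$ is convergent on all of $\mathcal G|_U$.

Passing to the closure $Z$, we obtain morphisms $k_1,k_2:Z\to B$ and an isomorphism $k_1^*\xi|_U\to k_2^*\xi|_U$. Its pull-back along the structure function of any framed object is the restriction of $\theta_\beta$. Since $U$ meets every orbit, the associated bibundle extends to $M^+$, and a bibundle is determined up to isomorphism by its restriction to $U$. The extension is therefore a tautological object.

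By Proposition 3.3.2, all objects are pulled back from a single object over a finite-dimensional base $W$. Its two morphisms to $B$ have the required property. ∎

### 3.6. The Kuranishi theorem

**Proposition 3.6.1.** *Let $D$ be a functor as in Definition 2.3.2 which satisfies the conditions on (2.1). Suppose that $\xi\in D(B)$ is complete. Suppose also that there is a morphism of germs $W\to B\times B$ through which $(k_1,k_2)$ lifts exactly when $k_1^*\xi=k_2^*\xi$.*

*Then $D$ has a semiuniversal element. Moreover, two elements of $D(T)$ which agree on every infinitesimal neighbourhood of the origin are equal.*

*Proof.* The Kodaira–Spencer map of $\xi$ is onto. So $D(\mathbb C[\epsilon])$ has finite dimension $h$, and there is a hull over $\hat R=\mathbb C[[x]]/\hat I$. We use it to identify $D(\mathbb C[\epsilon])$ with $\mathbb C^h$. Let $B\subset\mathbb C^N$ be defined by equations $G_j$, and let $\kappa:\mathbb C^N\to\mathbb C^h$ be a linear extension of the Kodaira–Spencer map of $\xi$. By completeness, the conditions
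$$G_j(y(x))\in\hat I,\qquad\kappa(y(x))-x\in\mathfrak m^2$$
can be solved modulo every power of $\mathfrak m$. By Theorem 2.4.2(1) they have a formal solution $y$.

Let $f=(f_i)$ generate $\hat I$, and let $r$ be a matrix whose columns generate the relations among the $f_i$. For suitable series $b_{ji}$ we have
$$G_j(y)=\sum_ib_{ji}f_i,\qquad fr=0.$$
Regard $y,b,f,r$, minus their constant terms, as unknowns. By Theorem 2.4.2(2), there is a convergent solution $y',b',f',r'$ that agrees with the formal one to high order. Let $S_0$ be the germ defined by $f'$. Then $y'$ is a morphism $S_0\to B$, and $\xi_0=y'^*\xi$ has bijective Kodaira–Spencer map.

The formal element defined by $\xi_0$ is induced from the hull by a homomorphism $\hat R\to\hat{\mathcal O}_{S_0}$. This homomorphism is bijective on cotangent spaces, hence onto. By Theorem 2.4.3 the two rings have the same Hilbert function, so it is an isomorphism. Thus $\xi_0$ is versal with respect to test algebras.

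Now let $T'\subset T$ be a subgerm, let $\eta\in D(T)$, and let $g':T'\to S_0$ induce $\eta|_{T'}$. Write $\eta=k^*\xi$ with $k:T\to B$. We look for morphisms $g:T\to S_0$ and $w:T\to W$ such that
$$g|_{T'}=g',\qquad w\text{ lifts }(y'g,k).$$
After embedding the germs in affine spaces, these are conditions of the type considered in Theorem 2.4.2. They can be solved on each infinitesimal neighbourhood of the origin of $T$, by what we have just proved and by the property of $W$. So they have a convergent solution, and then $g^*\xi_0=\eta$. Hence $\xi_0$ is semiuniversal.

For the last assertion, write the two elements as $k_1^*\xi$ and $k_2^*\xi$. The pair $(k_1,k_2)$ lifts to $W$ to every finite order, so it lifts to $W$ by Theorem 2.4.2. ∎

**Theorem 3.6.2** (Kuranishi theorem for stacks). *Let $\mathcal G$ be compactly presented, or étale and compactly generated. Then $\mathrm{Def}_{\mathcal G}(\mathbb C[\epsilon])$ is finite-dimensional, and $\mathrm{Def}_{\mathcal G}$ has a semiuniversal element over a germ of complex space. Two deformations over a germ of complex space which are equivalent to every finite order are equivalent.*

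*Proof.* By Propositions 3.4.3, 3.5.1 and 3.6.1, only the conditions on (2.1) remain to be checked. By Lemma 3.2.1, we may represent classes by deformations near $Q$, and equivalent deformations are isomorphic near $Q$.

Take deformations over $\Lambda'$ and $\Lambda''$, and an isomorphism between the deformations they induce over $\Lambda$. Form the fibre products of the structure sheaves at each level of the nerve. Since $\Lambda''\to\Lambda$ is onto, charts over $\Lambda$ lift locally to $\Lambda''$. The fibre products therefore form a deformation over $\Lambda'\times_\Lambda\Lambda''$, and (2.1) is onto.

If $\Lambda=\mathbb C$, an isomorphism over $\Lambda'$ and one over $\Lambda''$ both reduce to the identity, so they glue. Hence (2.1) is injective in this case. ∎

We call the base of the semiuniversal element the *Kuranishi space* of $\mathcal G$. It is a Morita invariant.

### 3.7. VB-groupoids

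When $M$ is compact we can also deform a groupoid up to isomorphism, together with a vector bundle over it. Let $(\mathcal W\rightrightarrows E;\mathcal G\rightrightarrows M)$ be a holomorphic VB-groupoid, that is, a vector bundle in the category of holomorphic Lie groupoids [LP]. A deformation of it is a VB-groupoid in $S$-manifolds with this reduction. All four spaces and all structure maps are allowed to vary.

**Theorem 3.7.1.** *Suppose that $M$ is compact and that $\mathcal G$ is compactly presented with $U=M$. Then the functor of isomorphism classes of deformations of $\mathcal W$ has a semiuniversal element. Deformations which are isomorphic to every finite order are isomorphic.*

The case of the zero vector bundle concerns deformations of the groupoid $\mathcal G$ itself.

*Proof.* We run Subsection 3.4 in the category of vector bundles, for the bundles $\mathcal W^{(n)}\to\mathcal G^{(n)}$. A map is locally a base map together with a matrix. A submersion is a fibrewise surjective map covering a submersion. The source, target and product maps of $\mathcal W$ are submersions in this sense. The implicit function theorem, local sections and fibre products are available in this category.

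At level $0$ we now let the $C_a'$ be a finite cover of $M$. Objects and isomorphisms are defined over all of $M$. In the definition of $Y_a(\eta)$, replace the $n$-th space of the base groupoid by the frame bundle of the vector bundle over it, and let $\sigma_a$ include a trivialization of $\mathcal W^{(n)}$ over $C_a^+$. A frame then consists of vector bundle charts. Include the matrices of the maps $u_\eta$ in the structure function.

Choose each $\lambda_g$ by restricting a chart to subspaces of both the base and the fibre. The proofs of Lemmas 3.4.1 and 3.4.2 use only the operations listed above, so they apply. As $U=M$, they give a tautological object without any change of atlas. Proposition 3.3.2 then gives a complete deformation $\xi$ over a finite-dimensional $B$.

For the second problem, take as objects the triples $(k_1,k_2,\theta)$, where $\theta:k_1^*\xi\to k_2^*\xi$ is an isomorphism. There are only identity morphisms and no frames, so that $\mathbb F=0$. The structure function is defined as in Subsection 3.5, with $\theta$ in place of $\theta_\beta$. The convergence argument given there yields a tautological object, and hence $W$.

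The conditions on (2.1) follow by gluing, as in Theorem 3.6.2, and Proposition 3.6.1 applies. ∎

### 3.8. Deformation cohomology

We now relate the Kuranishi space to the holomorphic version of the complex of [CMS], graded as in [LP]. Let $\bar{\mathsf m}(g,h)=gh^{-1}$ be the division map. For $k\geq0$, a $k$-cochain is a holomorphic map $c$ on $\mathcal G^{(k+1)}$ such that $c(g_0,\dots,g_k)\in T_{g_0}\mathcal G$ and $T\mathsf s\circ c$ is independent of $g_0$. The differential is
$$\begin{aligned}\delta c(g_0,\dots,g_{k+1})={}&-T\bar{\mathsf m}\big(c(g_0g_1,\dots,g_{k+1}),c(g_1,\dots,g_{k+1})\big)\\&+\sum_{i=1}^k(-1)^{i-1}c(g_0,\dots,g_ig_{i+1},\dots,g_{k+1})+(-1)^kc(g_0,\dots,g_k).\end{aligned}$$
We write $H^k_{\mathrm{def}}(\mathcal G)$ for its cohomology.

**Proposition 3.8.1.** *Suppose that $M$ and $\mathcal G$ are Stein. Over a test algebra, each class in $\mathrm{Def}_{\mathcal G}$ is represented by a deformation of $\mathcal G$, unique up to isomorphism. Moreover, $\mathrm{Def}_{\mathcal G}(\mathbb C[\epsilon])\cong H^1_{\mathrm{def}}(\mathcal G)$, and obstructions lie in $H^2_{\mathrm{def}}(\mathcal G)$.*

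*Proof.* Let $A$ be the Lie algebroid of $\mathcal G$, and let $\Lambda'\to\Lambda$ be a surjection with one-dimensional kernel. Take $(\eta,P)$ over $\Lambda'$, and a lifting of $P$ over $M$ defined over $\Lambda$, in the sense of Lemma 3.2.1. Its extensions to $\Lambda'$ exist locally and are locally isomorphic, and their automorphisms are the sections of $A$. Since $H^2(M,A)=0$, there is a global extension. Likewise, since $H^1(M,A)=0$, a lift of the unit section of a bibundle extends from $\Lambda$ to $\Lambda'$. Induction on the length proves the first assertion.

By Cartan's Theorem B, a deformation over $\Lambda$ can be trivialized so that $M$, $\mathcal G$ and $\mathsf s$ are constant. Following [CMS, Appendix], it is then a deformation $g/h$ of the division map such that $\mathsf s(g/h)$ is independent of $g$ and
$$(g/k)/(h/k)=g/h.\tag{3.2}$$
Indeed, one puts $\mathsf t(h)=\mathsf s(g/h)$. The map $(g,h)\mapsto(g/h,h)$ is an isomorphism onto the composable pairs, because its reduction is. Its inverse defines a multiplication, for which (3.2) is associativity. Units and inverses are given by $\mathsf 1_{\mathsf t(g)}=g/g$ and $g^{-1}=\mathsf 1_{\mathsf s(g)}/g$.

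Using Theorem B again, extend $\mathsf t$ to $\Lambda'$, and then extend the division so that $\mathsf s(g/h)=\mathsf t(h)$. Let $o(g_0,g_1,g_2)$ be the difference of the two sides of (3.2) at $(g,h,k)=(g_0g_1g_2,g_1g_2,g_2)$. This is a $2$-cochain. Simplify the expression
$$\big((g/l)/(k/l)\big)\big/\big((h/l)/(k/l)\big)$$
in two ways, cancelling first $k/l$ or first $l$. Comparing the results gives $\delta o=0$. Changing the extension by a $1$-cochain $c$ changes $o$ by $-\delta c$. So the deformation extends to $\Lambda'$ exactly when $[o]=0$.

For $\Lambda'=\mathbb C[\epsilon]$, this shows that first order deformations correspond to $1$-cocycles. A change of trivialization is an $\mathsf s$-projectable vector field, and it changes the cocycle by a coboundary. ∎

Thus, when Theorem 3.6.2 applies to a Stein groupoid, the Kuranishi space is an analytic subgerm of $H^1_{\mathrm{def}}(\mathcal G)$. It is the whole germ if $H^2_{\mathrm{def}}(\mathcal G)=0$.

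## 4. Examples and applications

In this section we verify the hypotheses for the main classes of holomorphic groupoids, discuss actual families, and give two counterexamples.

### 4.1. Compactly presented groupoids

**Example 4.1.1** (Proper groupoids). Let $\mathcal G$ be proper, with compact orbit space. Take a relatively compact $U$ meeting every orbit, $V=\mathcal G|_U$ and $K=\overline V$. This covers compact complex manifolds and orbifolds.

**Example 4.1.2** (Pseudogroups). The groupoid of germs of a holomorphic pseudogroup is Hausdorff, by analytic continuation. It is compactly generated when the pseudogroup is so in Haefliger's sense. This includes the holonomy of every transversely holomorphic foliation of a compact manifold [Ha1]. The resulting Kuranishi space is an invariant of the leaf space, whereas that of [GHS] describes the foliated manifold. Actions of finitely generated groups on compact complex manifolds also give compactly generated étale groupoids.

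**Example 4.1.3** (Actions on compact manifolds). Let $H$ be a complex Lie group with $\pi_0(H)$ finitely presented. Then $H$ is compactly presented [CH, Chapter 8]. So it is generated by a relatively compact symmetric open neighbourhood $\Sigma$ of the identity, with relators of length at most some $n$. If $H$ acts on a compact manifold $Y$, then $H\ltimes Y$ is compactly presented, with $U=Y$, $V=\Sigma\times Y$ and $K=\overline\Sigma^{\,n}\times Y$.

The remaining examples use a metric criterion.

**Lemma 4.1.4.** *Let $U\subset M$ be open and meet every orbit. Suppose that the source fibres of $\mathcal G|_U$ carry right-invariant pseudometrics $d$, whose associated metric spaces are geodesic and simply connected. If $V=\{g:d(g,\mathsf 1_{\mathsf s(g)})<1\}$ is open and relatively compact in $\mathcal G$, then $\mathcal G$ is compactly presented.*

*Proof.* Taking partial products identifies words in $V$ with chains in a source fibre that start at the unit and have steps shorter than $1$. A $V$-move inserts or deletes an intermediate point. Subdividing geodesics shows that $V$ generates. A closed chain can be refined along geodesics by such moves. A sufficiently fine triangulation of a null-homotopy then contracts it, one triangle at a time. ∎

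**Example 4.1.5** (Integrations of Lie algebroids). Let $M$ be compact, and let $\mathcal G$ have connected and simply connected source fibres. A Hermitian metric on the Lie algebroid gives complete right-invariant metrics on the fibres. The set $V$ is the image of the unit disc bundle under the exponential map, and Lemma 4.1.4 applies with $U=M$. So Theorems 3.6.2 and 3.7.1 hold for every Hausdorff source-simply connected integration of a holomorphic Lie algebroid on a compact manifold.

**Example 4.1.6** (GIT quotient stacks). Let a reductive group $H$ act linearly on $\mathbb C^{N+1}$, preserving a smooth projective variety $Y\subset\mathbb P^N$. Choose a norm invariant under a maximal compact subgroup $H_c$, and homogeneous invariants $p_j$ of the same degree $e$ that cut out the null cone. The function
$$\psi([v])=e\log\|v\|^2-\log\sum_j|p_j(v)|^2$$
is an $H_c$-invariant exhaustion of the semistable locus $Y^{ss}$. For each $y$, the function $h\mapsto\psi(hy)$ is geodesically convex on the symmetric space $H_c\backslash H$.

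The zero set of the moment map is a compact subset of $Y^{ss}$, and it meets the closure of every semistable orbit [KN]. So the relatively compact set $U=\{\psi<c\}$ meets every orbit when $c$ is large. The source fibres over $U$ are preimages of convex subsets of $H_c\backslash H$, and Lemma 4.1.4 applies. Hence $[Y^{ss}/H]$ has a Kuranishi space, whether or not there are strictly semistable points.

**Example 4.1.7** (The Poincaré domain). Let $\mathbb C$ act on $\mathbb C^n$ by $\tau\cdot x=(e^{\lambda_j\tau}x_j)$, with $\operatorname{Re}\lambda_j>0$. The unit ball meets every orbit, and the source fibres over it are convex subsets of $\mathbb C$. So the action groupoid is compactly presented. Compare the deformations of the induced flows on spheres in [Ha2].

### 4.2. Actual families

Let $\xi$ be a deformation near $Q$ over a germ of complex space $S$. Any relatively compact part of its nerve involves only finitely many transition maps and structure maps. That part is therefore represented by an actual family over a neighbourhood of $0\in S$. In this way the semiuniversal deformation gives a family of local groupoids, containing the generators and the relations. We do not claim in general that the nearby fibres extend to global groupoids. They do in the following cases.

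**Proposition 4.2.1.** *Suppose that $\mathcal G$ is proper with compact orbit space, or is the groupoid of germs of a compactly generated pseudogroup. Then the semiuniversal deformation is the germ of a family of groupoids over a neighbourhood of the origin.*

*Proof.* Trivialize the object space near $Q$. In the proper case, represent the deformation near the compact groupoid $\mathcal G|_{\overline U}$, and fix a relatively compact neighbourhood of this groupoid in the representative. Consider the arrows in this neighbourhood with both ends in $U\times S'$. As the neighbourhood $S'$ of the origin shrinks, they lie in any prescribed neighbourhood of $\mathcal G|_{\overline U}$. So for $S'$ small they are closed under multiplication and inversion, and satisfy the groupoid axioms.

In the second case, cover $\overline V$ by finitely many local bisections. Represent their deformations by local automorphisms of $U\times S'$ over $S'$, and take the groupoid of germs that they generate. At a point $(x,0)$, the germ of a word depends only on its product in $\mathcal G$, since $\xi$ is a groupoid. It also determines that product, since $\mathcal G$ is a groupoid of germs. So the germ of this family along the central fibre is $\xi|_U$. Its arrow space is étale over $U\times S'$, and we do not assert that it is Hausdorff. ∎

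Rigidity has consequences for actual families without further hypotheses.

**Corollary 4.2.2.** *Let $\mathcal G$ be compactly presented, with $\mathrm{Def}_{\mathcal G}(\mathbb C[\epsilon])=0$. Let $(\mathcal G_b)$ be a holomorphic family of Lie groupoids with $\mathcal G_0=\mathcal G$. Then for every $b$ near $0$ there is an étale morphism from the stack of $\mathcal G$ to that of $\mathcal G_b$.*

*Proof.* The Kuranishi space is a reduced point, so the germ of the family is equivalent to the constant deformation. Pass to an atlas of boxes, and lift the canonical section of the bibundle near $Q$. This gives a morphism $\theta$ from the constant deformation to the germ of the family, which is a local isomorphism on objects and on arrows.

For $b$ small, $\theta_b$ is defined near $K$ and respects units, inverses and $K$-moves. By Definition 2.1.1, it extends from $V$ to a morphism $\mathcal G|_U\to\mathcal G_b$. The extension is holomorphic because the product maps have local sections. It is a local biholomorphism because it is one on objects and near the units. ∎

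### 4.3. Two counterexamples

**Example 4.3.1** (Relations are needed). Let $\Gamma=\mathbb Z\wr\mathbb Z$ and $\mathcal G=\Gamma\times\mathbb C$. This is a compactly generated Stein group. Its first deformation cohomology is the holomorphic group cohomology $H^2(\mathcal G,\mathbb C)$, which contains $H^2(\Gamma,\mathbb C)$ as a direct summand. The latter is infinite-dimensional, since $H_2(\Gamma,\mathbb Z)$ is the group of coinvariants of $\Lambda^2\mathbb Z[x^{\pm1}]$, which is free of infinite rank. By Proposition 3.8.1, there is no finite-dimensional complete deformation.

**Example 4.3.2** (Finite-dimensional cohomology is not enough). We use the classical obstruction to linearization given by resonances. Let $\mathbb Z$ act on $\mathbb C$ by $z\mapsto\lambda z$, where $|\lambda|=1$ and $|\lambda^n-1|\geq Cn^{-2}$ for some $C>0$ and all $n\geq1$. By Proposition 3.8.1, first order deformations are the maps $\lambda z+\epsilon v(z)$, with $v$ entire, modulo the functions $w(\lambda z)-\lambda w(z)$. The Diophantine condition shows that this space is spanned by $v(z)=z$.

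The family $z\mapsto\lambda e^tz$ has bijective Kodaira–Spencer map. If a semiuniversal deformation existed, its base would have embedding dimension one and would contain $(\mathbb C,0)$. This family would then itself be semiuniversal.

Consider now the deformation generated by $f_t(z)=\lambda e^tz+tz^2$. An equivalence with a pull-back of the linear family would conjugate $f_t$ to a linear map near $z=0$, for all small $t$. Comparing derivatives, the linear map would be multiplication by $\lambda e^t$. Choose a small $t\ne0$ such that $\lambda e^t$ is a root of unity, of order $q$. Then the $q$-th iterate of $f_t$ would be the identity near $0$. This is impossible, as it is a polynomial of degree $2^q$.

So this stack has a one-dimensional, unobstructed space of first order deformations, but no Kuranishi family.
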